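# Market Power vs. Bottlenecks: Optimal Link Pricing for Learning Users in Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Networks can share bandwidth by running a separate market on each link. Kelly's proportional mechanism is the standard choice, and it keeps $3/4$ of the optimal welfare at pure Nash equilibria. The links of a route are complements, however, and once prices fluctuate its price of anarchy grows polynomially in the route length $L$. We determine the best guarantee that a market-clearing mechanism can offer to no-regret learners. First, we show that keeping proportional shares while charging the *$(\ln L)$-th power of the total bid* as the unit price gives a price of anarchy of $(e+o(1))\ln L/\ln\ln L$. The bound covers all concave valuations over $L$ links and extends to Bayes–Nash equilibria. We then show that no market-clearing mechanism does better under learning, even in the leading constant and even with richer bids. Among arbitrary link-by-link mechanisms, the best guarantee obtainable through smoothness is $(1+o(1))\ln L/\ln\ln L$. Finally, power pricing approaches full efficiency when users are small, whereas Kelly's mechanism does not.

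## 1 Introduction

Congestion pricing is attractive because it can be decentralized: each link collects bids, sets a price and divides its own capacity. In the proportional mechanism of Kelly [1997], a user pays her bid and receives a share proportional to it. Johari and Tsitsiklis [2004] proved that every pure Nash equilibrium achieves $3/4$ of the optimal welfare, in any network. They later proved that, on a single link, no smooth market-clearing mechanism with scalar bids has a better guarantee [Johari and Tsitsiklis, 2009].

These guarantees assume that users know the bids they will face. In this work, we study users who learn from experience or are uncertain about their competitors. For a single link, and more generally for valuations without complements, Kelly's mechanism still loses only a constant factor [Syrgkanis and Tardos, 2013, Caragiannis and Voudouris, 2016, Christodoulou et al., 2016]. But bandwidth on one link of a route is worthless without bandwidth on the others. Christodoulou et al. [2016] showed that Kelly's price of anarchy can then be as large as $\sqrt L/2$ under incomplete information. To our knowledge, no link-by-link mechanism was known to avoid a polynomial loss.

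The designer faces a tradeoff. If a user's share is sensitive to the price, one unexpectedly expensive link becomes a *bottleneck* for her whole route. If shares are insensitive to the price, a newcomer must raise the price enormously to obtain any capacity, and this *market power* keeps large users out. We therefore ask:

> *Which link-by-link mechanism has the best welfare guarantee when users learn? How must this guarantee degrade with the length of the routes?*

We answer both questions for market-clearing mechanisms. Throughout, we write

$$K_L:=\frac{\ln L}{\ln\ln L},$$

and $o(1)$ refers to $L\to\infty$.

- **Power pricing.** Allocate each link proportionally, and set its unit price to the $k$-th power of the total bid. Kelly's mechanism is the case $k=1$. With $k=\ln L$, the price of anarchy is at most $(e+o(1))K_L$, both under learning and under incomplete information (Theorem 2). Users still send one number per link, and links do not communicate.
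- **Optimality.** Every market-clearing mechanism has price of anarchy at least $(e-o(1))K_L$ under learning (Theorem 3). This holds for any family of demand curves that is closed under scaling, including the scalar families of Johari and Tsitsiklis [2009].
- **Arbitrary mechanisms.** Dropping market clearing saves a factor of $e$. A priority rule achieves $(1+o(1))K_L$ (Theorem 4), and no link-by-link mechanism admits a better smoothness guarantee (Theorem 5).
- **Small users.** If an optimal allocation gives each user at most an $\epsilon$ share of each link, power pricing loses at most a $2\sqrt{\epsilon(1+\ln L)}$ fraction of the welfare (Theorem 6).

Thus the mechanism that is best at pure equilibria is exponentially worse than the best one under learning.

### 1.1 Related Work

Our results draw on the literature on *proportional allocation* and on *composable mechanisms*.

**Proportional allocation and its variants.** Syrgkanis and Tardos [2013] gave the first guarantee for Kelly's mechanism under learning, and Caragiannis and Voudouris [2016] improved the single-link price of anarchy to $2$. Like theirs, our deviations are proportional to a user's optimal share. The closest work is Christodoulou et al. [2016], who extend the bound of $2$ to subadditive valuations and prove the $\sqrt L/2$ lower bound for concave ones. Our lower bounds borrow their idea of confronting a user who needs every link with unpredictable link prices.

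Other variants of the mechanism have been studied at Nash equilibrium. These include nonlinear payments [Maheswaran and Başar, 2004, Yang and Hajek, 2006], power-law budget constraints [Plaut, 2019] and other uniform-price rules [Caragiannis et al., 2026]. The demand curves of power pricing are those of $\alpha$-fair users [Mo and Walrand, 2000], and the rule belongs to the class of Johari and Tsitsiklis [2009]. Our contribution is its analysis on networks and the proof of its optimality.

**Composable mechanisms and complements.** We use the smoothness framework of Roughgarden [2015] and Syrgkanis and Tardos [2013]. The composition theorem of Syrgkanis and Tardos requires valuations without complements. For indivisible items with complements of size $L$, simultaneous first-price auctions have price of anarchy $\Theta(L)$ [Feige et al., 2015]. Our valuation class is a divisible analogue of their hierarchy. Replacing a maximum of $L$ terms by a power sum with exponent about $\log L$ is a standard device in load balancing [Awerbuch et al., 1995]. Feldman et al. [2016] study learning outcomes in other large markets.

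## 2 Model

There is a finite set $E$ of links, each with unit capacity, and a finite set of users. User $i$ receives shares $x_i\in[0,1]^E$, with $\sum_i x_{i\ell}\le1$ on each link $\ell$. Her utility $u_i$ is her value $v_i(x_i)$ minus her total payment. Welfare is $\sum_i v_i(x_i)$, and its maximum is $\mathrm{OPT}$.

### 2.1 Valuations

Valuations are continuous and nondecreasing, with $v(0)=0$. We measure complementarity as follows.

**Definition 1.** A valuation $v$ has *route length at most $L$* if the following holds for every $z\in[0,1]^E$. There are weights $w_A\ge0$, indexed by the nonempty sets $A\subseteq\{\ell:z_\ell>0\}$ with $|A|\le L$, such that $\sum_Aw_A=v(z)$ and

$$v(x)\ \ge\ \sum_A w_A\min\Big\{1,\ \min_{\ell\in A}\frac{x_\ell}{z_\ell}\Big\}\qquad\text{for all }x. \tag{1}$$

The class contains every concave valuation that depends on at most $L$ links. It contains the multipath valuations of Johari and Tsitsiklis [2004] when each path has at most $L$ links. It is also closed under sums and maxima. We verify these facts in Appendix A. The total number of links is unrestricted.

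### 2.2 Mechanisms

A *link mechanism* maps the users' actions on one link to feasible shares and nonnegative payments. Each user has a null action, for which she pays nothing. The same link mechanism runs separately on every link, and it may depend on $L$.

**Definition 2.** A *market-clearing mechanism* is given by a nonempty family $\mathcal D$ of decreasing bijections $g:(0,\infty)\to(0,\infty)$ that is closed under multiplication by positive constants. Each user submits a demand curve $g_i\in\mathcal D\cup\{0\}$. The price $p$ solves $\sum_ig_i(p)=1$. User $i$ receives $g_i(p)$ and pays $p\,g_i(p)$. If all bids are $0$, nothing is allocated or paid. The mechanism is *uniformly elastic* if $\sup_{g\in\mathcal D,\,p>0}g(2p)/g(p)<1$.

**Definition 3.** *Power pricing* with exponent $k\ge1$ is the market-clearing mechanism with curves $g(p)=\theta p^{-1/k}$. Equivalently, users bid numbers $\theta_i\ge0$ with sum $\Theta$. User $i$ receives the share $\theta_i/\Theta$ at the unit price $\Theta^k$.

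Power pricing is uniformly elastic for every $k$.

### 2.3 Learning and incomplete information

Let $a$ be a random action profile with finite expected payments. Its *total regret* is

$$\sum_i\max\Big\{0,\ \sup_{a_i'}\mathbb E[u_i(a_i',a_{-i})]-\mathbb E[u_i(a)]\Big\}.$$

We call its distribution a *$\delta$-coarse correlated equilibrium* ($\delta$-CCE) if the total regret is at most $\delta\cdot\mathrm{OPT}$. When users run no-regret algorithms, the empirical distribution of play is a $\delta$-CCE with $\delta\to0$.

The *price of anarchy under learning* is the limit, as $\delta\downarrow0$, of the worst ratio of $\mathrm{OPT}$ to expected welfare. The worst case is over all instances of route length at most $L$ and all $\delta$-CCE. We also consider Bayes–Nash equilibria in which valuations are drawn independently across users. We impose no restriction on overbidding.

Following Syrgkanis and Tardos [2013], a mechanism is *$(\lambda,\mu)$-smooth* if, for every valuation profile $v$, there are possibly randomized deviations $a_i^*(v,a_i)$ such that

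$$\sum_i\mathbb E\,u_i(a_i^*,a_{-i})\ \ge\ \lambda\,\mathrm{OPT}-\mu\,\mathrm{Rev}(a)\qquad\text{for all }a.$$

Here $\mathrm{Rev}(a)$ is the total payment. The resulting *smoothness guarantee* on the price of anarchy is $\max\{1,\mu\}/\lambda$. We use the following standard consequence, which we reprove in Appendix A.

**Proposition 1** (Syrgkanis and Tardos, 2013). *Suppose a mechanism is $(\lambda,1)$-smooth with deviations that depend only on $v$. Then every $\delta$-CCE has expected welfare at least $(\lambda-\delta)\mathrm{OPT}$. Every Bayes–Nash equilibrium with independent valuations has expected welfare at least $\lambda\,\mathbb E[\mathrm{OPT}]$.*

### 2.4 Running example

The following example shows how bottlenecks hurt Kelly's mechanism under learning.

**Example 1.** Take $k=1$ and $L\ge4$ links. User $0$ has valuation $L\min_\ell x_\ell$, and users $1$ and $2$ each have valuation $2\min_\ell x_\ell$. Draw a link $J$ uniformly at random. Users $1$ and $2$ each bid $1/2$ on $J$ and $1/(2(L-1))$ on every other link. User $0$ bids nothing. All three utilities are zero.

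A fixed deviation $(\theta_\ell)$ costs $\sum_\ell\theta_\ell$, and its value is limited by the share it obtains on $J$. Its expected value is therefore at most $\sum_\ell\theta_\ell$ for user $0$, and at most $(4/L)\sum_\ell\theta_\ell$ for the others. So this is an exact CCE. Its welfare is $2$, while $\mathrm{OPT}=L$.

## 3 The optimal market-clearing mechanism

In Example 1, user $0$ cannot tell which link will be expensive, and insuring against all of them costs too much. In this section, we show that power pricing makes this insurance cheap (Section 3.1). We then show that no other market-clearing mechanism does better (Section 3.2).

### 3.1 Performance of power pricing

**Theorem 2.** *For valuations of route length at most $L$, power pricing with $k=\ln L$ is $(\lambda,1)$-smooth with $1/\lambda=(e+o(1))K_L$. Its price of anarchy is at most $(e+o(1))K_L$, both under learning and for Bayes–Nash equilibria with independent valuations.*

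*Proof sketch.* A user bids for a fraction $\tau$ of her optimal share at her reference price, which is her value divided equally among $L$ links. Doing so multiplies prices by at most about $e^{k\tau}$. She can therefore afford $\tau\approx(\ln k)/k$.

If some link costs more than $L$ times its reference price, the revenue of that link already covers a constant fraction of her value. Otherwise her share shrinks by a factor of at most about $L^{1/k}$. The guarantee is roughly $L^{-1/k}(\ln k)/k$, and $k=\ln L$ balances the two losses. The full proof is in Appendix B.1.

### 3.2 A matching lower bound

One might expect richer bids to help, since a user could then choose her own sensitivity to the price. They do not, because her competitors get the same choice.

**Theorem 3.** *For every market-clearing mechanism and every $\delta>0$, there is an instance with $L$ links and a $\delta$-CCE whose expected welfare is at most*

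$$\frac{1+o(1)}{e\,K_L}\cdot\mathrm{OPT}.$$

*All valuations in the instance are multiples of $\min_\ell x_\ell$. The $o(1)$ term depends only on $L$. If the mechanism is uniformly elastic, one can take $\delta=0$.*

*Proof sketch.* Let $c$ be the smallest fraction by which any admissible curve falls when the price is multiplied by $\ln L$. A crowd of low-value users bids a curve that nearly attains $c$. A high-value user can then afford a share of only about $c$ on a cheap link.

One random link is about $L$ times as expensive as the others. Her own curve falls by at least the fraction $c$ in each of about $K_L$ price steps. Her bottleneck share is therefore at most about $c(1-c)^{K_L}\le1/(eK_L)$.

To turn this into an equilibrium, we occasionally give her a larger share at unchanged prices, just often enough to cancel her regret. The crowd has no regret because the price of the whole route is constant and equal to its value. The full proof is in Appendix B.2.

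Together, Theorems 2 and 3 show that the optimal price of anarchy under learning among market-clearing mechanisms is $(e+o(1))K_L$.

## 4 Beyond market clearing

We next allow a link to leave capacity unsold and to charge different users different prices.

### 4.1 A priority rule

**Definition 4.** In the *priority rule* with parameter $k>0$, each user submits a level and a quantity. Users are served in decreasing order of level, with ties broken in a fixed order, until the capacity runs out. For $y\in(0,1]$, let $b(y)$ be the level of the user served at position $y$, or $0$ if there is none. The unit at position $y$ costs

$$\sup_{y\le y'\le1}b(y')\,e^{-k(1-y')}.$$

Users thus pay a heavily discounted version of their level unless the link is nearly full.

**Theorem 4.** *For valuations of route length at most $L$ and a suitable $k=(1+o(1))\ln L$, the priority rule is $(\lambda,1)$-smooth with $1/\lambda=(1+o(1))K_L$. Its price of anarchy is at most $(1+o(1))K_L$, both under learning and for Bayes–Nash equilibria with independent valuations.*

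*Proof sketch.* A user requests about a $1/K_L$ fraction of her optimal share at a high level. She receives it in full unless the link already earns enough to cover her loss. In particular, her share does not shrink gradually as the price rises, which saves the factor $e$. The full proof is in Appendix C.1.

### 4.2 A barrier for all link mechanisms

**Theorem 5.** *Consider any link mechanism, possibly randomized and not anonymous. Suppose that, for every number of users, running it on $L$ links is $(\lambda,\mu)$-smooth for valuations that are multiples of $\min_\ell x_\ell$. Then $K=\max\{1,\mu\}/\lambda$ satisfies*

$$L\le3K^2(6K)^{K+1},$$

*and hence $K\ge(1-o(1))K_L$.*

*Proof sketch.* Smoothness gives each user a single-link action with two properties. It is cheap when the link's revenue is low. It also secures a share of about $\lambda$ unless the revenue is of order $L$, up to powers of $K$.

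Let slightly more than $1/\lambda$ users play these actions together. They cannot all be served, so the revenue must be that large. Yet each added user multiplies the revenue by only $O(K)$. The full proof is in Appendix C.2.

## 5 Markets with small users

Market power is weaker when every user needs only a small share, so the designer can afford a larger exponent. Call an instance *$\epsilon$-small* if some optimal allocation gives each user at most $\epsilon$ of each link.

**Theorem 6.** *Let $L\ge1$ and $0<\epsilon\le1$. On $\epsilon$-small instances of route length at most $L$, power pricing with $k=\sqrt{(1+\ln L)/\epsilon}$ is $(\lambda,1)$-smooth with*

$$\lambda=1-2\sqrt{\epsilon(1+\ln L)}.$$

The proof is in Appendix D. Small users do not help Kelly's mechanism in the same way.

**Example 1 (continued).** Let $1/\epsilon$ be an integer. Replace user $0$ by $1/\epsilon$ users with valuation $L\min\{\epsilon,\min_\ell x_\ell\}$. The instance is now $\epsilon$-small. The same distribution is still a CCE, and its welfare is still a $2/L$ fraction of the optimum.

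## 6 Discussion

We determined the optimal price of anarchy of market-clearing link mechanisms under learning, including its leading constant (Theorems 2 and 3). We also determined the optimal smoothness guarantee among all link mechanisms (Theorems 4 and 5). Both are of order $\ln L/\ln\ln L$. For designers, the results suggest that the sensitivity of prices to bids should grow with the logarithm of the route length.

Our results have several limits. The leading constants are asymptotic, and the $o(1)$ terms vanish slowly. Theorem 3 concerns learning, so a better bound may be possible for Bayes–Nash equilibria alone. Theorem 5 restricts smoothness guarantees, and does not construct bad equilibria for mechanisms outside Definition 2. Finally, we have not shown that the rate in Theorem 6 is optimal.

## A Auxiliary definitions and proofs for Section 2

**Examples of Definition 1.** If $v(z)=0$, set all weights to zero. Assume from now on that $v(z)>0$.

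Suppose $v$ is concave and depends on at most $L$ links. Let $A$ consist of those links with $z_\ell>0$, and put $w_A=v(z)$. With $\xi=\min\{1,\min_{\ell\in A}x_\ell/z_\ell\}$, monotonicity and concavity give $v(x)\ge v(\xi z)\ge\xi v(z)$.

In the multipath model, $v(x)=U(F(x))$. Here $U$ is concave and nondecreasing with $U(0)=0$, and $F(x)$ is the maximum flow along the user's paths under capacities $x$. Let $(F_A)$ be a maximum path flow for $z$, and put $w_A=v(z)F_A/F(z)$. Scaling each path flow by $\min\{1,\min_{\ell\in A}x_\ell/z_\ell\}$ gives a flow that is feasible for $x$. Concavity of $U$ then gives (1).

For a sum of valuations, add the weights. For a maximum, use the weights of a valuation that attains the maximum at $z$.

**Proof of Proposition 1.** At a $\delta$-CCE, summing the deviation inequalities gives

$$\sum_i\mathbb E\,u_i\ge\lambda\,\mathrm{OPT}-\mathbb E\,\mathrm{Rev}-\delta\,\mathrm{OPT}.$$

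Welfare is total utility plus revenue, which proves the first claim.

At a Bayes–Nash equilibrium, let $v'$ be an independent copy of $v$. As usual, we assume that the deviations are chosen measurably, which is automatic for finite type spaces. User $i$ can sample $v'_{-i}$ and play $a_i^*(v_i,v'_{-i})$. The actions $a_{-i}$ are independent of $v_i$. So her expected utility from this deviation equals the expected utility of type $v_i'$ playing $a_i^*(v')$ against $a_{-i}$. Summing over $i$ and applying smoothness to $v'$ gives $\sum_i\mathbb E\,u_i\ge\lambda\,\mathbb E[\mathrm{OPT}]-\mathbb E\,\mathrm{Rev}$. ∎

**Common setup for the upper bounds.** Fix an optimal allocation and a user $i$. Let $z$ be her shares in this allocation, and let $(w_A)$ be the weights from Definition 1. Define

$$m_\ell=\frac1L\sum_{A\ni\ell}w_A .$$

If $m_\ell>0$, then $z_\ell>0$. For any numbers $\phi_\ell$, we have

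$$\sum_\ell m_\ell\phi_\ell=\sum_Aw_A\cdot\frac1L\sum_{\ell\in A}\phi_\ell,\qquad\text{and in particular}\qquad\sum_\ell m_\ell\le v_i(z). \tag{2}$$

Our deviations use the null action on links with $m_\ell=0$. Sums over $\ell$ in the upper-bound proofs range over links with $m_\ell>0$.

Let $P_\ell$ be the revenue of link $\ell$ at the profile $a$. It suffices to find a deviation $a_i^*$, independent of $a$, such that

$$u_i(a_i^*,a_{-i})+\sum_\ell z_\ell P_\ell\ \ge\ \lambda\,v_i(z)\qquad\text{for all }a. \tag{3}$$

Indeed, the optimal shares on each link sum to at most $1$. So summing (3) over users gives $(\lambda,1)$-smoothness, and Proposition 1 applies.

## B Proofs for Section 3

### B.1 Proof of Theorem 2

**Lemma 7.** *Let $k\ge1$, $r>0$ and $\tau>0$ satisfy $\tau(1+\tau)^{k-1}\le1/2$, and put $t=r\tau$. Then power pricing is $(\lambda,1)$-smooth with*

$$\lambda=\min\Big\{\frac12,\ \frac{t}{L^{1/k}+t}\Big\}-\frac{r^k}{2}.$$

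*Proof.* Put $q_\ell=m_\ell/z_\ell$, and let the user deviate to $\theta_\ell^*=t\,z_\ell\,q_\ell^{1/k}$. Write the total bid on link $\ell$ at the profile $a$, including her own, as $q_\ell^{1/k}s_\ell$. Then $P_\ell=q_\ell s_\ell^k$, so

$$z_\ell P_\ell=m_\ell s_\ell^k .$$

Since $z_\ell\le1$, the total bid after the deviation is at most $q_\ell^{1/k}(s_\ell+t)$. Her share is therefore at least $z_\ell\,t/(s_\ell+t)$. Her payment is her bid times the $(k-1)$-th power of the total bid, so it is at most $m_\ell\,t(s_\ell+t)^{k-1}$.

Let $\bar s_\ell=\max\{s_\ell,r\}$. Since $t\le\tau\bar s_\ell$,

$$t(s_\ell+t)^{k-1}\le\tau(1+\tau)^{k-1}\bar s_\ell^{\,k}\le\frac{s_\ell^k+r^k}{2}.$$

Put $s_A=\max_{\ell\in A}s_\ell$. By (1) and (2), the left side of (3) is at least

$$\sum_Aw_A\Big[\frac{t}{s_A+t}+\frac1L\sum_{\ell\in A}\frac{s_\ell^k-r^k}{2}\Big]\ \ge\ \sum_Aw_A\Big[\frac{t}{s_A+t}+\frac{s_A^k}{2L}-\frac{r^k}{2}\Big].$$

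If $s_A^k\le L$, the first term in the last bracket is at least $t/(L^{1/k}+t)$. Otherwise the second term is at least $1/2$. This proves (3). ∎

*Proof of Theorem 2.* For large $L$, take

$$k=\ln L,\qquad r=k^{-2/k},\qquad\tau=\frac1k\ln\frac{k}{2\ln k}.$$

Then $0<\tau\le(\ln k)/k$, and so

$$\tau(1+\tau)^{k-1}\le\tau e^{k\tau}=\frac{\tau k}{2\ln k}\le\frac12.$$

Moreover $L^{1/k}=e$, $r^k=k^{-2}$, $r\to1$ and $\tau=(1-o(1))(\ln k)/k$. Lemma 7 gives

$$\lambda=(1-o(1))\frac{\ln k}{ek}=\frac{1-o(1)}{eK_L}.\qquad∎$$

### B.2 Proof of Theorem 3

We use two immediate facts about market clearing. Suppose a user bids $g\in\mathcal D$ and the others' total demand is $G$.

- **(F1)** If $G(P)\ge1$, the price is at least $P$, so her share is at most $g(P)$.
- **(F2)** If $G$ increases pointwise, the price does not fall and her share does not rise.

**Parameters.** Let $M=\ln L$, and let $d$ be the largest integer with $M^{2d+1}\le L$. Then $2d=(1+o(1))K_L$. Put $\kappa=1-4/M-2/d$. We take $L$ large enough that $M\ge2$, $d\ge1$, $\kappa>0$ and $2/(\kappa d)\le1/4$.

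Define

$$c=\inf_{g\in\mathcal D,\ P>0}\Big(1-\frac{g(MP)}{g(P)}\Big)\in[0,1),\qquad s=(1-c)^d,\qquad\psi=1-s.$$

If the mechanism is uniformly elastic, then $c>0$. Every $g\in\mathcal D$ satisfies

$$g(MP)\le(1-c)g(P)\quad\text{and}\quad g(M^dP)\le s\,g(P)\qquad\text{for all }P. \tag{4}$$

Also $1/s\ge(1+c)^d\ge1+dc$, which gives

$$cs\le\psi/d. \tag{5}$$

If $c>0$, put

$$\eta=\frac cd,\qquad\pi=\frac{(c+\eta)s^2}{\kappa\psi}.$$

By (5), $(c+\eta)s\le2\psi/d$, and hence $\pi\le2/(\kappa d)\le1/4$. If $c=0$, put $\eta=\delta/2$ and $\pi=0$.

By the definition of $c$ and closure under scaling, there are $f\in\mathcal D$ and $p>0$ with

$$f(p)=1\qquad\text{and}\qquad f(Mp)\ge1-c-\eta.$$

Put $q=M^{2d+1}p$ and $h=f/f(q)$. Then $h\in\mathcal D$ and $h(q)=1$. By (4), $f(q)\le s$, so

$$h\ge sh\ge f. \tag{6}$$

**The instance.** Put

$$R=(L-1)p+q,\qquad V=\frac{LMp}{2}.$$

Since $q\le Lp$, we have $R/V\le4/M$. User $0$ has valuation $V\min_\ell x_\ell$. Users $1,\dots,n$ each have valuation $R\min_\ell x_\ell$, where $n\ge2$ is chosen below. Clearly $\mathrm{OPT}\ge V$.

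**The distribution.** Draw a link $J$ uniformly at random. Put $f_J=h$, and $f_\ell=f$ for $\ell\ne J$. Independently, let $Y=\psi$ with probability $\pi$, and $Y=0$ otherwise. On link $\ell$, user $0$ bids $Yf_\ell$ and every other user bids $(1-Y)f_\ell/n$.

The price is $q$ on link $J$ and $p$ elsewhere, so the prices always sum to $R$. Users $1,\dots,n$ have utility $0$. User $0$ has expected utility $\pi\psi(V-R)$.

The expected welfare is at most $\pi\psi V+R$. Since $c(1-c)^{2d}\le ce^{-2dc}\le1/(2ed)$, in both cases we get

$$\frac{\mathbb E[\text{welfare}]}{\mathrm{OPT}}\le\frac{1+1/d}{2e\kappa d}+\frac4M=\frac{1+o(1)}{eK_L}.$$

It remains to bound the regrets.

**Deviations of user 0.** Fix a deviation $(g_\ell)$. Let $a_\ell$ and $p_\ell$ be her share and the price on link $\ell$ when the others' total demand is $f$. Let $\alpha_\ell$ and $\beta_\ell$ be her shares when it is $h$ and $sh$, respectively.

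We bound her value using her share on $J$. We count her payment on link $\ell$ only when $\ell\ne J$ and $Y=0$, an event of probability $(1-1/L)(1-\pi)\ge1/2$. Her expected utility is then at most

$$\sum_\ell\Big[\frac VL\big((1-\pi)\alpha_\ell+\pi\beta_\ell\big)-\frac{a_\ell p_\ell}{2}\Big]. \tag{7}$$

Links with $g_\ell=0$ contribute zero. For the other links there are two cases.

*Case 1: $p_\ell>Mp$.* By (6) and (F2), $\alpha_\ell\le a_\ell$ and $\beta_\ell\le a_\ell$. Since $V/L=Mp/2$, the term for $\ell$ in (7) is nonpositive.

*Case 2: $p_\ell\le Mp$.* Then

$$g_\ell(Mp)\le g_\ell(p_\ell)=1-f(p_\ell)\le1-f(Mp)\le c+\eta.$$

By (F1) and (4), $\alpha_\ell\le g_\ell(q)\le(c+\eta)s^2$. By (4), $s\,h(M^{d+1}p)\ge h(q)=1$. So (F1) and (4) also give $\beta_\ell\le g_\ell(M^{d+1}p)\le(c+\eta)s$.

Every deviation therefore yields at most $V(c+\eta)(s^2+\pi s)$. If $c=0$, this equals $\delta V/2$. If $c>0$, then

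$$(c+\eta)(s^2+\pi s)\le\pi\psi\kappa+\frac{2\pi\psi}{d}=\pi\psi\Big(1-\frac4M\Big)\le\pi\psi\Big(1-\frac RV\Big),$$

so user $0$ has no regret.

**Deviations of the other users.** Fix a user $j\ge1$ and condition on $Y$. The total demand of the remaining users on link $\ell$ is $\varphi f_\ell$, where $\varphi=1-(1-Y)/n\ge1-1/n$.

Define $p_n$ and $q_n$ by $f(p_n)=h(q_n)=n/(n-1)$. Whatever $j$ bids, the price is at least $q_n$ on $J$ and at least $p_n$ elsewhere. A decreasing bijection has a continuous inverse, so $p_n\to p$ and $q_n\to q$ as $n\to\infty$.

*Case 1: $c>0$.* Choose $n$ so large that

$$q_n\ge M^2p\qquad\text{and}\qquad q_n+(L-1)\min\Big\{Mp,\frac{p_n}{1-c}\Big\}\ge R. \tag{8}$$

This is possible because both inequalities are strict in the limit.

Fix a deviation and a link $\ell$ on which it bids $g\ne0$. Let $(a,p')$ be her share and the price on $\ell$ when $\ell\ne J$. Let $(\alpha,q')$ be the same quantities when $\ell=J$. Bounding her value by her share on $J$, this link contributes at most

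$$\frac1L\big[\alpha R-\alpha q'-(L-1)ap'\big] \tag{9}$$

to her expected utility.

By (F2), $a\ge\alpha$. If $p'\ge Mp$, then $ap'\ge\alpha Mp$. Otherwise $Mp'\le M^2p\le q'$, so $\alpha=g(q')\le(1-c)a$ by (4), and $ap'\ge\alpha p_n/(1-c)$. In both cases (8) shows that (9) is nonpositive. So user $j$ has no regret, and the distribution is an exact CCE.

*Case 2: $c=0$.* Here $Y=0$ always. Fix a deviation and a realization of $J$, and let $y$ be her smallest share over all links. Her utility is at most $y$ times the difference between $R$ and the sum of the new prices.

If $y\ge1/n$, the others receive at most $1-1/n$ of each link. No price has then fallen, and her utility is at most $0$. If $y<1/n$, her utility is at most $\big(R-(L-1)p_n-q_n\big)/n$.

The total regret of users $1,\dots,n$ is thus at most $R-(L-1)p_n-q_n$. For large $n$ this is at most $\delta V/2$. Adding the regret of user $0$ shows that the distribution is a $\delta$-CCE. ∎

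## C Proofs for Section 4

### C.1 Proof of Theorem 4

Put

$$\gamma=\frac1{\ln\ln L},\qquad k=\frac{\ln L}{1-2\gamma},\qquad c=\frac1k\ln\frac{\gamma k}{2\ln k}.$$

Then $c=(1-o(1))/K_L$. For large $L$ we have $0<c\le(\ln k)/k$ and

$$ce^{kc}\le\frac\gamma2,\qquad Le^{-k(1-\gamma)}=e^{-\gamma k}\le c,\qquad\gamma+c\le1. \tag{10}$$

On link $\ell$, let the user deviate to the quantity $cz_\ell$ at the level $B_\ell=Lm_\ell/z_\ell$. Let $b$ and $b'$ be the level functions of this link before and after the deviation. Before the deviation, every position up to $y$ costs at least $b(y)e^{-k(1-y)}$. Hence

$$P_\ell\ge y\,b(y)\,e^{-k(1-y)}\qquad\text{for all }y\in(0,1]. \tag{11}$$

**Her payment.** The deviation adds at most $c$ to the total quantity requested at or above any level. So $b'(y)\le b(y-c)$ for $y>c$. Also $b'\le B_\ell$ at her own positions and at all later ones.

Consider such a position $y$. If $y\le\gamma+c$, then

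$$b'(y)e^{-k(1-y)}\le e^{kc}B_\ell e^{-k(1-\gamma)}.$$

If $y>\gamma+c$, applying (11) at $y-c$ gives

$$b'(y)e^{-k(1-y)}\le e^{kc}P_\ell/\gamma.$$

She receives at most $cz_\ell$. By (10), her payment on the link is at most

$$cz_\ell e^{kc}\Big(B_\ell e^{-k(1-\gamma)}+\frac{P_\ell}{\gamma}\Big)\le\frac{\gamma c\,m_\ell}{2}+\frac{z_\ell P_\ell}{2}. \tag{12}$$

**Her value.** Say that link $\ell$ *fails* if she receives less than $cz_\ell$ on it. In that case, the other users request more than $1-c$ at levels at least $B_\ell$, so $b(1-c)\ge B_\ell$. By (11) and (10),

$$\frac{z_\ell P_\ell}{2}\ge\frac{(1-c)e^{-kc}Lm_\ell}{2}\ge\frac{1-c}{\gamma}\,cLm_\ell\ge c\sum_{A\ni\ell}w_A .$$

By (1), each set $A$ with no failed link contributes at least $cw_A$ to her value. By the last display, each other set $A$ contributes at least $cw_A$ to $\frac12\sum_\ell z_\ell P_\ell$. Her value plus $\frac12\sum_\ell z_\ell P_\ell$ is therefore at least $c\,v_i(z)$.

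Subtracting the payments (12) and using (2) gives (3) with $\lambda=c(1-\gamma/2)=(1-o(1))/K_L$. ∎

### C.2 Proof of Theorem 5

Increasing $\mu$ preserves smoothness, so we may assume $\mu\ge1$ and $K=\mu/\lambda$. Take $n=\lceil1/\lambda\rceil+1$ users.

**Single-link actions.** Fix a user $i$. Give her the valuation $L\min_\ell x_\ell$ and give everyone else the zero valuation, so that $\mathrm{OPT}=L$. Let $a_i^*$ be her deviation when her own action is null on all links. Let $\sigma_i$ be the distribution of its action on a uniformly random link.

Let $b$ be any single-link action profile in which $i$ is null, and let $r(b)$ be its expected revenue. We apply smoothness in two ways. In both, the other users' deviations have nonpositive utility.

First, let the others play $b$ on every link. Her value is at most $L$, and the total revenue is $Lr(b)$. Dividing the smoothness inequality by $L$ gives

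$$\mathbb E[\text{payment of }i\text{ at }(\sigma_i,b_{-i})]\le1+\mu\,r(b). \tag{13}$$

Second, let them play $b$ on one link $\ell$ and the null action elsewhere. Her value is at most $L$ times her share on $\ell$, and the total revenue is $r(b)$. Averaging over $\ell$ gives

$$\mathbb E[\text{share of }i\text{ at }(\sigma_i,b_{-i})]\ge\lambda-\frac{\mu\,r(b)}{L}. \tag{14}$$

Taking $b$ to be entirely null in (14) shows that $\lambda\le1$.

**Playing the actions together.** For $S\subseteq\{1,\dots,n\}$, let $r_S$ be the expected revenue of one link when each $i\in S$ independently plays $\sigma_i$ and all other users are null. Then $r_\emptyset=0$, and (13) gives

$$r_S\le\sum_{i\in S}\big(1+\mu\,r_{S\setminus\{i\}}\big).$$

By induction on $|S|$, we obtain $1+\mu r_S\le(2n\mu)^{|S|}$.

When all $n$ users play, their shares sum to at most $1$. By (14),

$$1\ge n\lambda-\frac nL(2n\mu)^{n-1}.$$

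Since $n\lambda\ge1+\lambda$, this yields $L\le(n/\lambda)(2n\mu)^{n-1}$.

Finally, $1/\lambda\le K$, $n\le3/\lambda$, $n\mu\le3K$ and $n-1\le K+1$. Hence $L\le3K^2(6K)^{K+1}$. Taking logarithms gives $K\ge(1-o(1))K_L$. ∎

## D Proofs for Section 5

**Proof of Theorem 6.** Use an optimal allocation in which all shares are at most $\epsilon$. Note that $k\ge1$. We use the deviation and notation from Lemma 7, now with

$$t=\frac1{1+k\epsilon}.$$

Put $y_\ell=s_\ell+\epsilon t$. The total bid after the deviation is at most $q_\ell^{1/k}y_\ell$. So the user receives at least $z_\ell t/y_\ell$ and pays at most $m_\ell t\,y_\ell^{k-1}$.

By convexity, $s_\ell^k\ge y_\ell^k-k\epsilon t\,y_\ell^{k-1}$. Therefore $z_\ell P_\ell$ minus her payment on link $\ell$ is at least $m_\ell\,\phi(y_\ell)$, where

$$\phi(y)=y^{k-1}(y-1)\ge-\frac1k\qquad\text{for all }y>0.$$

Put $y_A=\max_{\ell\in A}y_\ell$. By (1) and (2), the left side of (3) is at least $\sum_Aw_AQ_A$, where

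$$Q_A=\min\Big\{1,\frac t{y_A}\Big\}+\frac1L\sum_{\ell\in A}\phi(y_\ell).$$

If $y_A^k\le L$, then $Q_A\ge tL^{-1/k}-1/k$. Otherwise $y_A>1$ and

$$\frac{\phi(y_A)}{L}=\frac{y_A^k}{L}\Big(1-\frac1{y_A}\Big)\ge1-\frac1{y_A}.$$

In this case $Q_A\ge t/y_A+1-1/y_A-1/k\ge t-1/k$.

In both cases,

$$Q_A\ge tL^{-1/k}-\frac1k\ge1-k\epsilon-\frac{1+\ln L}{k}=1-2\sqrt{\epsilon(1+\ln L)}.$$

The second inequality uses $t\ge1-k\epsilon$, $L^{-1/k}\ge1-(\ln L)/k$, and $xy\ge x+y-1$ for $x,y\in[0,1]$. This proves (3). ∎
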